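# A short proof of Anderson orthogonality for localised continuum Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dietlein, Gebert and Müller proved that a local perturbation of a localised random Schrödinger operator changes its Fermi projection by an exponentially localised operator in every Schatten class. They deduced that the ground-state overlap of the two Fermi gases converges and, for suitable perturbations, that the limit vanishes with positive probability. We give short, self-contained proofs of both theorems. The first follows from one smoothing inequality. Positivity of the probability follows by pushing a single eigenvalue across the Fermi energy.

## 1. Results

### The model

On $L^2(\mathbb R^d)$, $d\ge1$, let
$$H=H_\omega=-\Delta+V_0+\lambda\sum_{k\in\mathbb Z^d}\omega_ku_k,\qquad H^\tau=H+\tau W\quad(0\le\tau\le1).$$
The assumptions are those of [DGM]:

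- $V_0$ is real, bounded and $\mathbb Z^d$-periodic. $W$ is real, bounded and compactly supported.
- The $\omega_k$ are i.i.d. with a bounded density $\rho$ supported in $[0,1]$.
- $u_k=u(\cdot-k)$, where $u\ge0$ is bounded and compactly supported, and $\sum_ku_k$ has a positive lower bound.

We take $\lambda>0$, so that $0<m_-\le\lambda\sum_ku_k\le m_+$ for some constants $m_\pm$. The non-random case $\lambda=0$ is covered in Section 6.

Let $\Sigma$ be the almost sure spectrum of $H$. For open $G\subseteq\mathbb R^d$, let $H^\tau_G$ be the Dirichlet restriction. Its bounded functions are extended by zero to $L^2(\mathbb R^d)$. Write $|\cdot|$ for the maximum norm, $\Lambda_L=(-L/2,L/2)^d$, and $\chi_a$ for the indicator of the unit cube $Q_a$ centred at $a$. Schatten (quasi-)norms are denoted by $\|\cdot\|_p$. Put
$$R_z(K)=(K-z)^{-1},\quad P_E(K)=1_{(-\infty,E]}(K),\quad T_G=P_E(H_G)-P_E(H_G^\tau),\quad T=T_{\mathbb R^d}.$$

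The *region of complete localisation* $\Sigma_{\rm loc}$ consists of the energies that have a neighbourhood $U$ such that, for some $s_0\in(0,1)$ and $C,\mu>0$,
$$\mathbb E\|\chi_aR_{E+i\eta}(H_G)\chi_b\|^{s_0}\le Ce^{-\mu|a-b|}\tag{1}$$
for all $E\in U$, $\eta\ne0$, $a,b\in\mathbb R^d$ and open $G$.

Let $(\varphi_j)$ and $(\psi_j)$ be orthonormal eigenbases of $H_{\Lambda_L}$ and $H^\tau_{\Lambda_L}$, ordered by increasing eigenvalue, and let $N=\operatorname{rank}P_E(H_{\Lambda_L})$. The finite- and infinite-volume *ground-state overlaps* are
$$S_L(E)=\big|\det(\langle\varphi_j,\psi_k\rangle)_{j,k\le N}\big|,\qquad S(E)=\det(1-T^2)^{1/4},$$
with $S_L(E)=1$ if $N=0$. For $E\in\Sigma_{\rm loc}$, the operator $T$ is almost surely trace class by Theorem A.

### The theorems

**Theorem A.** *Let $p>0$, $0<s<1$, and let $I=[I_-,I_+]\subset\Sigma_{\rm loc}$. There are $C,\mu>0$ such that*
$$\mathbb E\big\|\chi_a\big(f(H_G)-f(H_G^\tau)\big)\chi_b\big\|_p\le C\,\tau^{s/2}\,\mathrm{TV}(f)\,e^{-\mu(|a|+|b|)}$$
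*for all open $G$, all $a,b\in\mathbb R^d$, all $\tau\in[0,1]$, and all right-continuous $f$ of finite total variation $\mathrm{TV}(f)$ that are constant on $(-\infty,I_-]$ and zero on $[I_+,\infty)$.*

**Theorem B.**

(i) *If $E\in\Sigma_{\rm loc}\cap\operatorname{int}\Sigma$, then $\mathbb E S_L(E)\to\mathbb ES(E)$ as $L\to\infty$. If $L_n/\ln n\to\infty$, then $S_{L_n}(E)\to S(E)$ almost surely.*

(ii) *If $E\in\Sigma_{\rm loc}$, then almost surely $S(E)=0\iff1\in\sigma(T^2)$.*

(iii) *For every compact interval $I\subset\Sigma_{\rm loc}$, $\ \lim_{\tau\downarrow0}\inf_{E\in I}\mathbb ES(E)=1$.*

(iv) *Suppose that $\tau>0$, $\rho\ge\rho_->0$ a.e. on $[0,1]$, and $W\ge cu_0$ for some $c>0$. Then $\mathbb P[S(E)=0]>0$ for almost every $E\in\Sigma_{\rm loc}\cap\Sigma$.*

### Previous work and what is new

Both theorems are due to Dietlein, Gebert and Müller. Theorem B is their main result [DGM, Section 3.3], and Theorem A is their main technical estimate [DGM, Theorem 3.1]. I know of no other proof.

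Their proof of Theorem A uses a Helffer–Sjöstrand formula for functions of bounded variation and the a priori fractional-moment bounds of [AENSS]. It also needs (1) for all exponents and for $H^\tau$, and Combes–Thomas estimates in operator and Schatten norms. For Theorem B they identify the spectral shift function with an index and prove Hölder continuity of its average. They then use the Birman–Solomyak formula, scale-free unique continuation, the Feynman–Kac formula and a Wegner estimate for non-ergodic operators.

The contribution of this paper is a proof that needs none of these tools. It uses only hypothesis (1) and textbook analysis, and imports no result of [DGM]. It also gives two small improvements:

- In [DGM], part (iv) is proved for almost every $E\in\Sigma_{\rm loc}$ at which the density of states is positive. Such energies lie in $\Sigma$, and we drop the positivity condition.
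- The factor $\tau^{s/2}$ in Theorem A can be replaced by $\tau^s$ (Section 6). This comes arbitrarily close to the linear dependence suggested in [DGM].

Several ideas are borrowed. The interpolation (8), the determinant identity (12) and the case distinction in the proof of (i) follow [DGM]. Aizenman and Graf [AG] estimated Fermi projections by resolvent integrals along a vertical line. Combes and Hislop [CH2] combined the Poincaré inequality with spectral averaging. The iteration in Lemma 1(a) is in the spirit of [BH].

### Conventions

Fix a compact interval $I\subset\Sigma_{\rm loc}$. Throughout, $z=E+i\eta$ with $E\in I$ and $\eta\ne0$. The constants $C,\mu>0$ may change from line to line. They never depend on $\omega,G,\tau,a,b,z$ or $L$.

By compactness and Jensen's inequality, (1) holds on all of $I$ with a single $s_0\le1/4$. Since $\|R_z\|\le1/|\eta|$, we get
$$\mathbb E\|\chi_aR_z(H_G)\chi_b\|\le C|\eta|^{s_0-1}e^{-\mu|a-b|}.\tag{2}$$
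Sections 2–5 use localisation only through (2).

## 2. Two local bounds

We first recall the standard spectral averaging inequality (see [CH1]). If $A$ is self-adjoint and $v\ge0$ is bounded, then
$$\int_{\mathbb R}\|R_z(A+tv)v^{1/2}\phi\|^2\,dt\le\frac{\pi}{|\eta|}\|\phi\|^2.\tag{3}$$

For completeness, here is the proof. We may take $\eta>0$. For $\operatorname{Im}t\le0$ put $\psi=(A+tv-z)^{-1}v^{1/2}\phi$. The function $\Phi(t)=\langle\phi,v^{1/2}\psi\rangle$ is bounded and analytic, and $\operatorname{Im}\Phi=|\operatorname{Im}t|\,\|v^{1/2}\psi\|^2+\eta\|\psi\|^2$. Cauchy–Schwarz gives $y|\Phi(-iy)|\le\|\phi\|^2$ for $y>0$. Poisson's formula then gives $\int\frac{y^2}{t^2+y^2}\operatorname{Im}\Phi(t)\,dt\le\pi\|\phi\|^2$. Let $y\to\infty$.

**Lemma 1.** *Let $K=H_G^\tau$. Then*

(a) *$\|\chi_aP_E(K)\|_q\le C_q$ for every $q>0$;*

(b) *$\mathbb E\|\chi_aR_z(K)\|^2\le C/|\eta|$.*

*Proof.* Write $b\sim a$ if $b-a\in\{-1,0,1\}^d$. Cut $Q_a$ into $m^d$ equal cubes, and let $\Pi_a$ be the orthogonal projection onto the span of their indicators. Let $\psi\in D(K)\subset H_0^1(G)$, extended by zero. The Poincaré inequality gives
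$$\|(\chi_a-\Pi_a)\psi\|\le m^{-1}\|\chi_a\nabla\psi\|.$$
Take a smooth cutoff $\theta$ equal to $1$ on $Q_a$ and supported in $\bigcup_{b\sim a}Q_b$. Integration by parts gives
$$\|\chi_a\nabla\psi\|^2\le\|\nabla(\theta\psi)\|^2=\operatorname{Re}\langle\theta^2\psi,-\Delta\psi\rangle_{L^2(G)}+\|\psi\nabla\theta\|^2 .$$
The potentials are uniformly bounded. So for each $\varepsilon>0$ we can choose $m=m(\varepsilon)$ such that
$$\|\chi_a\psi\|\le\|\Pi_a\psi\|+\varepsilon\max_{b\sim a}\max\big\{\|\chi_b\psi\|,\|\chi_bK\psi\|\big\}.\tag{4}$$
Fix a constant $M$ that bounds $\|KP_E(K)\|$ and $|E|+1$ uniformly.

(a) Take $\varepsilon=1/(2M)$. Let $\psi\in\operatorname{Ran}P_E(K)$ satisfy $\Pi_bK^j\psi=0$ for all $0\le j<n$ and all $b\in a+\mathbb Z^d$ with $|b-a|<n$. These are at most $Cn^{d+1}$ linear conditions. Applying (4) $n$ times gives
$$\|\chi_a\psi\|\le(\varepsilon M)^n\|\psi\|=2^{-n}\|\psi\|.$$
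By min–max, at most $Cn^{d+1}$ singular values of $\chi_aP_E(K)$ exceed $2^{-n}$. This proves (a).

(b) The case $|\eta|\ge1$ is trivial, so let $|\eta|<1$. Since $\sum_ku_k$ is bounded below, every unit vector supported in $Q_a$ is a sum of boundedly many vectors $u_k^{1/2}\phi_k$ with $\|\phi_k\|\le C$. Apply (3) to the integral over $\omega_k$ in each term, and sum over an orthonormal basis of $\operatorname{Ran}\Pi_a$. This gives
$$\mathbb E\|\Pi_aR_z(K)\|^2=\mathbb E\|R_{\bar z}(K)\Pi_a\|^2\le Cm^d/|\eta|.$$
Let $X=\sup_a\mathbb E\|\chi_aR_z(K)\|^2$, which is finite. Apply (4) to $\psi=R_z(K)\phi$ with $\phi\in L^2(G)$, so that $K\psi=\phi+z\psi$. We obtain
$$X\le Cm^d/|\eta|+3\varepsilon^2+3^{d+1}\varepsilon^2M^2X.$$
Choose $\varepsilon$ so that the last term is $X/2$. ∎

By (b), $\mathbb E\|\chi_a1_{\{E\}}(K)\|\le|\eta|\,\mathbb E\|\chi_aR_z(K)\|\to0$ as $\eta\to0$. Hence
$$\text{a fixed }E\text{ is almost surely not an eigenvalue of }K.\tag{5}$$

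## 3. Comparing Fermi projections

The next lemma keeps $z$ away from the real axis. We can then afford to lose powers of $1/|\eta|$, so crude resolvent bounds suffice.

**Lemma 2.** *Let $K=H_G^\tau$ and $K'=H_{G'}^{\tau'}$, where $G\cap Q_a=G'\cap Q_a$. For every $\varepsilon>0$,*
$$\mathbb E\|\chi_a(P_E(K)-P_E(K'))\|\le C\sqrt\varepsilon+\int_{|\eta|>\varepsilon}\mathbb E\|\chi_a(R_z(K)-R_z(K'))\|\,d\eta.\tag{6}$$
*In particular, if the integrand is at most $C\delta\,(|\eta|^{-3}+|\eta|^{-5/4})$ with $0<\delta\le1$, then the left side is at most $C\delta^{1/5}$.*

*Proof.* Consider the smoothed step function
$$h(x)=\frac12-\frac1\pi\arctan\frac{x-E}\varepsilon=\frac12-\frac1{2\pi}\int_\varepsilon^\infty\Big(\frac1{x-z}+\frac1{x-\bar z}\Big)d\eta .$$
By the spectral theorem, $\mathbb E\|\chi_a(h(K)-h(K'))\|$ is bounded by the integral in (6). The error $g=1_{(-\infty,E]}-h$ satisfies
$$|g(x)|=\frac1\pi\arctan\frac\varepsilon{|x-E|}\le\frac{\varepsilon}{|x-E-i\varepsilon|}.$$
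By Lemma 1(b),
$$\mathbb E\|\chi_ag(K)\|\le\varepsilon\,\mathbb E\|\chi_aR_{E+i\varepsilon}(K)\|\le C\sqrt\varepsilon,$$
and the same holds for $K'$. This proves (6). For the last assertion take $\varepsilon=\delta^{2/5}$. ∎

### Proof of Theorem A

We may assume $\tau>0$. The resolvent identity, Lemma 1(b) and (2) give
$$\mathbb E\|\chi_a(R_z(H_G)-R_z(H_G^\tau))\|\le\frac\tau{|\eta|}\,\mathbb E\|\chi_aR_z(H_G)W\|\le C\min\big\{\tau|\eta|^{-3/2},\ e^{-\mu|a|}|\eta|^{s_0-2}\big\}.$$
Use the first bound in (6) with $\varepsilon=\tau$, and the second in the last assertion of Lemma 2. This yields
$$\mathbb E\|\chi_aT_G\|\le C\min\{\tau^{1/2},e^{-\mu|a|}\}.\tag{7}$$

Now normalise $\mathrm{TV}(f)=1$ and put $D=f(H_G)-f(H_G^\tau)$. We have $f(x)=-\int_I1_{(-\infty,E)}(x)\,df(E)$. By (5) and Tonelli's theorem, (7) therefore holds with $D$ in place of $T_G$.

Since $|f|\le1_{(-\infty,I_+]}$, Lemma 1(a) gives $\|\chi_aD\|_q\le C_q$ for all $q>0$. For any compact operator $A$ and $0<\alpha<1$, the singular values are at most $\|A\|$, so
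$$\|A\|_p\le\|A\|^\alpha\,\|A\|_{p(1-\alpha)}^{1-\alpha}.\tag{8}$$
Take $\alpha\in(s,1)$. Jensen's inequality gives
$$\mathbb E\|\chi_aD\|_p\le C\min\{\tau^{1/2},e^{-\mu|a|}\}^\alpha\le C\tau^{s/2}e^{-(\alpha-s)\mu|a|}.\tag{9}$$
Finally, $\|\chi_aD\chi_b\|_p$ is bounded by both $\|\chi_aD\|_p$ and $\|\chi_bD\|_p$. Apply (9) at whichever of $a,b$ is farther from the origin. ∎

Summing (9) over $a\in\mathbb Z^d$, with $p=1$ and $s=1/2$, gives
$$\mathbb E\|T_G\|_1\le C\tau^{1/4}.\tag{10}$$

The same argument controls the infinite-volume limit.

**Lemma 3.** *If $G\supseteq\Lambda_L$, then $\mathbb E\|T_G-T\|_1\le Ce^{-\mu L}$.*

*Proof.* By (10) we may assume that $L$ is large. Let $|a|\le L/4$, and let $K=H^t$ with $t\in\{0,\tau\}$. Choose $\theta\in C_c^\infty(\Lambda_L)$ equal to $1$ on $\Lambda_{L-2}$, with first and second derivatives bounded independently of $L$. Put $\Gamma=\Lambda_L\setminus\Lambda_{L-2}$.

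For a unit vector $\phi$, let $\psi=(R_z(K_G)-R_z(K))\phi$. Both resolvents satisfy the form bound $\|\nabla R_z\phi\|^2\le\|R_z\phi\|+C\|R_z\phi\|^2$. Hence $\|\psi\|_{H^1}\le C(|\eta|^{-1}+|\eta|^{-1/2})$. Since $(K-z)\psi=0$ in $\Lambda_L$ in the sense of distributions,
$$\chi_a\psi=\chi_a\theta\psi=-\chi_aR_z(K)1_\Gamma\,(2\nabla\theta\cdot\nabla\psi+\psi\Delta\theta).$$
Therefore
$$\|\chi_a(R_z(K_G)-R_z(K))\|\le C(|\eta|^{-1}+|\eta|^{-1/2})\,\|\chi_aR_z(K)1_\Gamma\|.\tag{11}$$
By the resolvent identity,
$$\|\chi_aR_z(K)1_\Gamma\|\le\|\chi_aR_z(H)1_\Gamma\|+|\eta|^{-1}\|WR_z(H)1_\Gamma\|.$$
Cover $\Gamma$ and $\operatorname{supp}W$ by unit cubes and use (2). As $s_0\le1/4$, the expectation of (11) is at most $Ce^{-\mu L}(|\eta|^{-3}+|\eta|^{-5/4})$.

Lemma 2, applied for both values of $t$, gives $\mathbb E\|\chi_a(T_G-T)\|\le Ce^{-\mu L}$. By (8) and Lemma 1(a), the same bound holds in trace norm, with a smaller $\mu$. Sum it over $a\in\mathbb Z^d$ with $|a|\le L/4$. For the remaining $a$, apply (9) to $T_G$ and $T$ separately. ∎

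## 4. Proof of Theorem B(i)–(iii)

Almost surely $T$ is trace class. It has eigenvalues $t_j\in[-1,1]$, and $S(E)^4=\prod_j(1-t_j^2)$.

**Part (ii).** Since $\sum t_j^2<\infty$, the product vanishes exactly when a factor does. This means $1\in\sigma(T^2)$, or equivalently $\|T\|=1$.

**Part (iii).** We have $1\ge S(E)\ge S(E)^4\ge1-\sum t_j^2\ge1-\|T\|_1$. Now use (10).

**Part (i).** It suffices to prove the almost sure statement. Indeed, every sequence of lengths tending to infinity has a subsequence to which it applies, so dominated convergence gives the statement about expectations.

Put $K_n=H^\tau_{\Lambda_{L_n}}$, $P_n=P_E(H_{\Lambda_{L_n}})$ and $P_n'=P_E(K_n)$. Let $\tilde P_n$ project onto the first $\operatorname{rank}P_n$ eigenfunctions of $K_n$. Then
$$S_{L_n}(E)^4=\det\big(1-(P_n-\tilde P_n)^2\big).\tag{12}$$
To see this, use the singular value decomposition to choose orthonormal bases of the two ranges with $\langle\varphi_j,\psi_k\rangle=c_j\delta_{jk}$ and $c_j\in[0,1]$. The spaces $\operatorname{span}\{\varphi_j,\psi_j\}$ are mutually orthogonal. On the $j$th one, $P_n-\tilde P_n$ has eigenvalues $\pm(1-c_j^2)^{1/2}$. So both sides of (12) equal $\prod_jc_j^4$.

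Since $\sum_ne^{-\mu L_n}<\infty$, Lemma 3 shows that almost surely $P_n-P_n'\to T$ in trace norm. Fix such an $\omega$ for which also $\sigma(H)=\Sigma$ and, by (5), $E$ is not an eigenvalue of $H^\tau$. The integers $\operatorname{Tr}(P_n-P_n')$ converge, so they eventually equal a constant $\kappa$.

If $\kappa=0$, then eventually $\tilde P_n=P_n'$. The claim follows from (12) and the trace-norm continuity of the Fredholm determinant.

Suppose $\kappa\ne0$. Projections of different finite rank are at distance $1$, so $\|T\|=1$ and $S(E)=0$. We claim that $\tilde P_n-P_n'\to0$ strongly.

Since $C_c^\infty$ is a core for $H^\tau$, we have $g(K_n)\to g(H^\tau)$ strongly for every continuous $g$ vanishing at infinity. By Weyl's theorem, $\sigma_{\rm ess}(H^\tau)=\sigma_{\rm ess}(H)$, and this set contains a neighbourhood of $E$. Rank is lower semicontinuous under strong limits. Hence, for every $\varepsilon>0$, the numbers of eigenvalues of $K_n$ in $(E-\varepsilon,E)$ and in $(E,E+\varepsilon)$ both tend to infinity.

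Up to sign, $\tilde P_n-P_n'$ projects onto the $|\kappa|$ eigenfunctions of $K_n$ immediately above or immediately below the Fermi level. Their eigenvalues thus eventually lie in $(E-\varepsilon,E+\varepsilon)$. For every $\phi$,
$$\limsup_n\|(\tilde P_n-P_n')\phi\|\le2\varepsilon\lim_n\|R_{E+i\varepsilon}(K_n)\phi\|=2\varepsilon\|R_{E+i\varepsilon}(H^\tau)\phi\|.$$
As $\varepsilon\downarrow0$, the right side tends to $2\|1_{\{E\}}(H^\tau)\phi\|=0$. This proves the claim.

Consequently $P_n-\tilde P_n\to T$ strongly, so $\liminf_n\|P_n-\tilde P_n\|\ge\|T\|=1$. By (12),
$$S_{L_n}(E)^4\le1-\|P_n-\tilde P_n\|^2\to0.\qquad∎$$

## 5. Proof of Theorem B(iv)

Call $E$ *good* if there are $\delta\in(0,\frac14)$ and $\omega^*\in[2\delta,1-2\delta]^{\mathbb Z^d}$ such that
$$\operatorname{dist}(E,\sigma(H_{\omega^*}))<\varepsilon:=m_-\delta/4.$$
We show that almost every $E\in\Sigma$ is good, and that $\mathbb P[\|T\|=1]>0$ for every good $E\in\Sigma_{\rm loc}$. By part (ii), this proves (iv).

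**Step 1: almost every $E\in\Sigma$ is good.** Let $E\in\Sigma$, and choose $\omega\in[0,1]^{\mathbb Z^d}$ with $\sigma(H_\omega)=\Sigma$. Given $\delta$, move each $\omega_k$ to the nearest point of $[2\delta,1-2\delta]$. This changes the operator by at most $2m_+\delta$ in norm. The new operator therefore has a spectral point $E'$ with $|E'-E|\le2m_+\delta$, and all energies at distance less than $m_-\delta/4$ from $E'$ are good.

Since $\delta$ is arbitrary, the open set of good energies has positive lower density at every point of $\Sigma$. By Lebesgue's density theorem, it contains almost every point of $\Sigma$.

**Step 2: raising finitely many couplings pushes an eigenvalue across $E$.** Fix a good $E\in\Sigma_{\rm loc}$, with its $\delta,\omega^*,\varepsilon$. Choose a unit vector $\phi\in C_c^\infty$ such that $r=(H_{\omega^*}-E)\phi$ has norm less than $\varepsilon$. Let $\Lambda$ be a cube containing $\operatorname{supp}\phi$, and let $F$ be the finite set of $k$ for which $\operatorname{supp}u_k$ meets $\Lambda$. The event
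$$\Omega_*=\{\omega:\ \omega_k^*-2\delta\le\omega_k\le\omega_k^*-\delta\text{ for all }k\in F\}$$
has positive probability. Let $N_L(\omega)=\operatorname{rank}P_E((H_\omega)_{\Lambda_L})$. We claim that
$$N_L(\omega)>N_L(\omega+3\delta1_F)\qquad\text{whenever }\omega\in\Omega_*\text{ and }\Lambda_L\supset\Lambda.\tag{13}$$

Let $K$ be the operator on $\Lambda_L$ with couplings $\omega^*$ on $F$ and $\omega$ elsewhere. Then $(K-E)\phi=r$. The self-adjoint operator
$$B=\langle\phi,r\rangle\,|\phi\rangle\langle\phi|-|r\rangle\langle\phi|-|\phi\rangle\langle r|$$
satisfies $B=1_\Lambda B1_\Lambda$, $\|B\|\le3\varepsilon$ and $(K+B)\phi=E\phi$. Since $\delta\lambda\sum_{k\in F}u_k\ge4\varepsilon1_\Lambda$, we have
$$(H_\omega)_{\Lambda_L}\ \le\ K+B\ \le\ K+B+\varepsilon|\phi\rangle\langle\phi|\ \le\ (H_{\omega+3\delta1_F})_{\Lambda_L}.$$
The middle step moves one eigenvalue from $E$ to $E+\varepsilon$ and leaves all others unchanged. Min–max now gives (13).

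**Step 3: a small increase of one coupling suffices.** Choose a finite sequence $0=v_0,v_1,\dots,v_J=3\delta1_F$, independent of $L$, in which each step raises one coordinate by at most $c\tau/\lambda$. By (13), for each large $L$ there is a $j$ with
$$\mathbb P\big[\omega\in\Omega_*,\ N_L(\omega+v_j)>N_L(\omega+v_{j+1})\big]\ge\mathbb P[\Omega_*]/J.$$
Write $v_{j+1}-v_j=t1_{\{k\}}$ with $k\in F$. On $\Omega_*$, the coordinates of $\omega+v_j$ stay in $[0,1]$. Taking $\omega+v_j$ as the new integration variable therefore gives
$$\mathbb P\big[N_L(\omega)>N_L(\omega+t1_{\{k\}})\big]\ge\beta:=\Big(\frac{\rho_-}{\|\rho\|_\infty}\Big)^{|F|}\frac{\mathbb P[\Omega_*]}J>0.$$
The number $\beta$ does not depend on $L$.

Translate by $-k$ and put $G=\Lambda_L-k$. Since $\lambda tu_0\le\tau W$, stationarity and min–max show that
$$\operatorname{rank}P_E(H_G)>\operatorname{rank}P_E(H_G^\tau)$$
with probability at least $\beta$. On this event $\|T_G\|=1$. As $F$ is finite, $G\supset\Lambda_{L/2}$ for large $L$. Lemma 3 and Markov's inequality give, for every $\gamma>0$,
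$$\mathbb P[\|T\|\ge1-\gamma]\ge\beta-C\gamma^{-1}e^{-\mu L}.$$
Let $L\to\infty$ and then $\gamma\downarrow0$. We obtain $\mathbb P[\|T\|=1]\ge\beta$. ∎

## 6. Two complements

**Theorem A holds with $\tau^s$ in place of $\tau^{s/2}$.** Take $\varepsilon=\tau$ in the proof of Lemma 2, and put $w(\eta)=\min\{|\eta|^{-1},\eta^{-2}\}$. The resolvent identity, Cauchy–Schwarz and Lemma 1(b) give
$$\mathbb E\|\chi_a(R_z(H_G)-R_z(H_G^\tau))\chi_b\|\le C\tau w(\eta).$$
The inequality $\pi^{-1}\arctan(1/y)\le y^{-1}\arctan y$ for $y>0$ shows that the smoothing error satisfies $|g(x)|\le\tau\int_\tau^\infty|x-z|^{-2}d\eta$. Thus, for $K\in\{H_G,H_G^\tau\}$,
$$\mathbb E\|\chi_ag(K)\chi_b\|\le\sup_{a'}\mathbb E\|\chi_{a'}|g|(K)\chi_{a'}\|\le C\tau\int_\tau^\infty w(\eta)\,d\eta .$$
Together these bounds give $\mathbb E\|\chi_aT_G\chi_b\|\le C\tau\ln(e/\tau)$. Combine this with (7) and integrate against $|df|$. For $\mathrm{TV}(f)=1$ we obtain
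$$\mathbb E\|\chi_aD\chi_b\|\le C\min\{\tau\ln(e/\tau),\,e^{-\mu(|a|+|b|)}\}.$$
Now apply (8) with $\alpha\in(s,1)$, as before.

**The case $\lambda=0$.** Here (1) is deterministic, and Schur's test gives $\|R_z(H_G)\|\le C$. Hence $\Sigma_{\rm loc}\cap\Sigma=\emptyset$, and parts (i) and (iv) are void. For small $\tau$, a Neumann series gives Lemma 1(b), and (7) follows as before. For the remaining $\tau$, only the decay in (7) needs proof. The resolvent identity gives $\varepsilon\|\chi_aR_{E+i\varepsilon}(H_G^\tau)\|\le C\varepsilon+Ce^{-\mu|a|}$, and this bound replaces $C\sqrt\varepsilon$ in (6). So (7) holds for all $\tau$. Theorem A and parts (ii) and (iii) follow from it as above.
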